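# Stability of a filled vortex in a two-species Bose–Einstein condensate at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear stability of a vortex in one component of a two-dimensional, harmonically trapped binary condensate with nearly equal scattering lengths. We use the full Gross–Pitaevskii equations and allow any total number of atoms. For equal scattering lengths we prove that the vortex is linearly stable whenever the two populations differ. For a small asymmetry of the rubidium type, a vortex in the species with the larger scattering length is stable at equal populations as well. A vortex in the other species is unstable exactly in a window around equal populations. We find the width of this window to leading order and show that the instability persists in the nonlinear equations.

## I. Introduction

The first vortices in a dilute Bose gas were made in a mixture of two hyperfine states of ⁸⁷Rb, with one species circulating around a core filled by the other [1]. The scattering lengths of the two species differ by only a few percent, yet the two possible arrangements behave differently. The state $|1,0\rangle$, with the vortex in the species of larger scattering length, is stable. The state $|0,1\rangle$ is not.

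García-Ripoll and Pérez-García reproduced this asymmetry numerically [2]. They then explained it with a model that keeps two oscillator modes per species [3]. In that model $|1,0\rangle$ is linearly stable for all population ratios, while $|0,1\rangle$ is unstable in an interval of ratios. Skryabin [4] showed that a third mode contributes even at weak interaction, and he obtained a corrected criterion to first order in the coupling. Weak-coupling theory was later extended to other winding numbers [5]. Beyond that regime, the results we know of rest on numerical spectra or reduced models [2,4,6,7].

Here we solve the linear stability problem for the full equations at every interaction strength, provided the scattering lengths are close enough. Theorem 4 proves both qualitative predictions of Ref. [3] and replaces its criterion by one that is exact to leading order in the asymmetry.

The proof has two new ingredients, both valid at all couplings. The first is a maximum principle for radial fluxes, which shows that the energy of dipolar perturbations is nonnegative in a suitable rotating frame. The second is an inequality between overlap integrals, which decides which of the two arrangements is stable.

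Several of our tools are borrowed. Angular decomposition and comparison with a translation mode come from the theory of Ginzburg–Landau vortices [8–11]. We also use the Birman–Schwinger principle and dipole sum rules, the latter familiar for condensates from Ref. [12]. The interpretation of the instability as a collision of modes of opposite energy is Skryabin's [4].

Section II sets up the model, and Sec. III treats equal scattering lengths. Section IV contains the stability theorem and its nonlinear consequences. Section V discusses the scope of the results.

## II. The model

### A. Mean field equations and vortex states

In units where the trap frequency is 2, the equations are

$$
i\partial_t\psi_j=\Big(-\Delta+r^2+\sum_{k=1}^2 g_{jk}|\psi_k|^2\Big)\psi_j,\qquad x\in\mathbb R^2,\quad j=1,2. \tag{1}
$$

We scale the amplitudes so that $g_{12}=g_{21}=1$ and $g_{jj}=a_{jj}/a_{12}=1+\delta_j$. The label 1 always denotes the species that carries the vortex. The rubidium ratios $1.00:0.97:0.94$ used in Ref. [3] give

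$$
\delta_1=-\delta_2=\delta, \tag{2}
$$

with $\delta>0$ for $|1,0\rangle$ and $\delta<0$ for $|0,1\rangle$.

We write $s=r^2$ and $\tau=\ln r$. A prime means $d/dr$ and a dot means $d/d\tau$. An integral without a differential means $\pi^{-1}\int d^2x$, which is $\int_0^\infty ds$ for radial functions. Set

$$
N_j=\int|\psi_j|^2,\qquad N=N_1+N_2,\qquad p=(N_1-N_2)/N .
$$

The number $N$ measures the interaction strength.

The vortex state is $\psi_1=e^{-i\mu_1t}e^{i\theta}f(r)$, $\psi_2=e^{-i\mu_2t}h(r)$, where $f,h>0$ for $r>0$ and

$$
L^{(1)}_1f=\mu_1f,\qquad L^{(2)}_0h=\mu_2h,
$$

$$
L^{(j)}_m=-\partial_r^2-\frac1r\partial_r+\frac{m^2}{s}+W_j,\qquad W_j=s+g_{j1}f^2+g_{j2}h^2 .
$$

For $\delta_1=\delta_2=0$ the profiles are obtained by minimizing the energy at fixed $N_1,N_2$. They are unique because the energy is strictly convex in $(f^2,h^2)$; compare Ref. [13]. The Hessian for real radial variations $(a_1,a_2)$ is

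$$
\langle a_1,(L_1^{(1)}-\mu_1)a_1\rangle+\langle a_2,(L_0^{(2)}-\mu_2)a_2\rangle+2\int(fa_1+ha_2)^2. \tag{3}
$$

The first two terms are nonnegative and vanish only for $a_1\propto f$, $a_2\propto h$. Since $f/h$ is not constant, the form (3) is positive definite. The implicit function theorem therefore continues the state analytically in $N_1$, $N_2$ and small $\delta_j$. This is the state we study.

We use the standard facts that $f$ and $h$ are real analytic in $r$, decay like Gaussians up to powers of $r$, and have logarithmic derivatives $O(r)$ at infinity.

### B. Linearized equations

In the angular sector $m\ge1$ we replace

$$
f\to f+Y_1e^{im\theta}+\bar Y_2e^{-im\theta},\qquad h\to h+Y_3e^{im\theta}+\bar Y_4e^{-im\theta}.
$$

The linearized equation is $i\partial_tY=\sigma\mathcal H_mY$, where $\sigma=\mathrm{diag}(1,-1,1,-1)$ and

$$
\begin{aligned}
\langle Y,\mathcal H_mY\rangle={}&\langle Y_1,(L^{(1)}_{m+1}-\mu_1)Y_1\rangle+\langle Y_2,(L^{(1)}_{m-1}-\mu_1)Y_2\rangle\\
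&+\sum_{i=3,4}\langle Y_i,(L^{(2)}_m-\mu_2)Y_i\rangle+\sum_{j,k}g_{jk}\int\bar n_jn_k .
\end{aligned}\tag{4}
$$

Here $n_1=f(Y_1+Y_2)$ and $n_2=h(Y_3+Y_4)$. Both $\langle Y,\mathcal H_mY\rangle$ and $\langle Y,\sigma Y\rangle$ are conserved.

Let $\Sigma^k$ be the domain of $(-\Delta+r^2)^{k/2}$. We call the state *linearly stable* if every solution of the linearized equations stays bounded in $\Sigma^1$, modulo the two phase modes. In particular, all Bogoliubov frequencies are then real. The operators below have compact resolvents, so a positive definite form is coercive in $\Sigma^1$ and remains so under small perturbations.

For small $\delta_j$, only the sector $m=1$ needs attention. To see this, set $\delta_j=0$.

* For $m\ge2$ every term in (4) is nonnegative. The first four terms vanish only if $m=2$ and $Y\propto(0,f,0,0)$, and then the last term is positive. The form is thus coercive on the sum of these sectors.
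* For $m=0$ the real part of the perturbation is controlled by (3). The imaginary part is controlled, modulo phases, by $L_1^{(1)}-\mu_1$ and $L_0^{(2)}-\mu_2$.

These properties persist for small $\delta_j$, uniformly for $(N_1,N_2)$ in compact subsets of $(0,\infty)^2$.

In the remaining sector we write $\mathcal H=\mathcal H_1$ and

$$
Q_\omega=\mathcal H-\omega\sigma .
$$

This is the energy in a frame rotating at frequency $\omega$. **If $Q_\omega>0$ for some real $\omega$, the state is linearly stable.**

## III. Equal scattering lengths

In this section $\delta_1=\delta_2=0$. Both species then feel the potential $W=s+\rho$, where $\rho=f^2+h^2$, and we drop the superscripts on $L_m$. Let $e_m$ be the lowest eigenvalue of $L_m$. Then $\mu_2=e_0$ and $\mu_1=e_1$. Define

$$
\Omega=e_1-e_0>0,\qquad q=f/h,\qquad \alpha=\dot q/q .
$$

### A. Shape of the profiles

The profile equations give

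$$
(\alpha fh)^{\boldsymbol\cdot}=(1-\Omega s)fh,\qquad(\alpha f^2)^{\boldsymbol\cdot}=(1+\alpha^2-\Omega s)f^2. \tag{5}
$$

**Lemma 1.** *For $r>0$ we have $\alpha>0$ and $f'+f/r+rf>0$. The function $h$ is strictly decreasing, and $f/r$ is nonincreasing.*

*Proof.* By (5), $\alpha fh$ first increases and then decreases. It vanishes at $r=0$ and at infinity, so $\alpha>0$.

Suppose $h'>0$ on a maximal interval $(r_1,r_2)$. The equation $(rh')'=r(W-e_0)h$ gives $W(r_1)\ge e_0\ge W(r_2)$. But $W=s+h^2(1+q^2)$ increases strictly on that interval. Hence $h'\le0$, and by analyticity $h$ is strictly decreasing.

The profile equations also give

$$
\Delta\rho\ge2(W-e_1)\rho . \tag{6}
$$

Thus $\Delta W>0$ wherever $W\ge e_1$, and $W$ has no local maximum there. Suppose $(f/r)'>0$ on a maximal interval $(r_1,r_2)$. The equation $(r^3(f/r)')'=r^2(W-e_1)f$ gives $W(r_1)\ge e_1\ge W(r_2)$. Then $W$ has such a maximum in the disc $r<r_2$, a contradiction.

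Finally, (6) at a maximum of $\rho$ gives $\rho\le e_1$ everywhere. The function $e^{-s/2}(f'+f/r+rf)$ tends to zero at infinity. Its $r$-derivative is $(\rho-e_1)fe^{-s/2}$, which is nonpositive everywhere and negative for large $r$. The function is therefore positive. ∎

### B. An inequality for the overlap integrals

The overlap integrals of the two-mode theory, formed now with the exact profiles, are

$$
\gamma_1=\int h^4,\qquad\gamma_2=\int f^2h^2,\qquad\gamma_3=\int f^4 .
$$

**Lemma 2.** *If $N_1\le N_2$, then $\Omega<2$. If $N_1=N_2$, then $\gamma_1>\gamma_3$.*

*Proof. Step 1: sum rules.* The operator $S=L_1-e_0\ge\Omega$ satisfies

$$
S(rh)=-2h',\qquad S(-h')=W'h,\qquad\langle rh,S\,rh\rangle=2N_2 .
$$

Define a probability distribution of a variable $\lambda\ge1$ by

$$
\overline{F(\lambda)}=\frac{\langle rh,\,S\,F(S/\Omega)\,rh\rangle}{2N_2}.
$$

Its moments obey

$$
\Omega\int sh^2=2N_2\overline{\lambda^{-1}},\qquad\int h'^2=\tfrac12N_2\Omega\bar\lambda,\qquad\Omega^2\overline{\lambda^2}=4-\frac1{N_2}\int\rho'(h^2)' . \tag{7}
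$$

In particular $\int sh^2\le2N_2/\Omega$. Integrating the second identity in (5) against $d\tau$ and against $s\,d\tau$ gives

$$
\int\frac{(1+\alpha^2)f^2}{s}=\Omega N_1,\qquad\Omega\int sf^2=\int(1+\alpha)^2f^2. \tag{8}
$$

*Step 2: the last integral in (7) is positive if $N_1\le N_2$.* Put $u=h^2$, so that $\dot\rho=(1+q^2)\dot u+2\alpha f^2$. Completing a square and using $\frac13+q^2\ge2q/\sqrt3$, we find

$$
\dot u\dot\rho\ge\frac23\dot u^2-\frac{\alpha^2f^4}{\frac13+q^2}\ge\frac23\dot u^2-\frac{\sqrt3}2(\alpha fh)(\alpha f^2). \tag{9}
$$

We need three bounds. First, (8) gives $\int\alpha f^2/s\le\Omega N_1/2$.

Second, $1-1/x\le2\sqrt x/(3\sqrt3)$ for all $x>0$. Hence (5) and the Cauchy–Schwarz inequality give

$$
\alpha fh=\frac12\int_s^\infty\Big(\Omega-\frac1{\tilde s}\Big)fh\,d\tilde s\le\frac{\Omega^{3/2}}{3\sqrt3}\int rfh\le\frac{\sqrt2}{3\sqrt3}\,\Omega\sqrt{N_1N_2}.
$$

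Third, the function $\varphi=(1-\Omega s/8)_+^2$ satisfies $\int\varphi'^2=4/3$ and $-\Delta\varphi\ge\Omega-\Omega^2s/4$. Therefore $\int u'\varphi'\ge\Omega N_2/2$, which implies $\int u'^2\ge\frac3{16}\Omega^2N_2^2$.

Dividing (9) by $s$ and integrating, we obtain

$$
\int\rho'(h^2)'\ge\Omega^2\Big(\frac18N_2^2-\frac{\sqrt2}{12}N_1^{3/2}N_2^{1/2}\Big)>0 .
$$

With $R=2/\Omega$, Eq. (7) now gives

$$
1\le\overline{\lambda^2}<R^2 . \tag{10}
$$

This proves $\Omega<2$.

*Step 3: a lower bound on the size of the vortex component.* Since $h$ decreases,

$$
\dot\alpha=1-\Omega s-\alpha^2-2\alpha\dot h/h\ge1-\Omega s-\alpha^2 .
$$

It follows that $b=(1+\alpha)^2+\Omega s-4$ satisfies $\dot b+2\alpha b\ge2(1-\alpha)^2$. Thus $q^2b$ is nondecreasing. It vanishes at the origin, so $b\ge0$. By (8), the number $\xi=\Omega N_1^{-1}\int sf^2$ obeys $\xi\ge4-\xi$. Hence $\xi\ge2$.

*Step 4: conclusion.* Let $N_1=N_2=M$. Subtracting the expressions for $e_1M$ and $e_0M$ gives

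$$
\gamma_1-\gamma_3=\int\rho(h^2-f^2)=\int\Big(f'^2+\frac{f^2}s+sf^2\Big)-\int(h'^2+sh^2)-\Omega M .
$$

We have $\int(f/r-f')\,rf=2M$ and $\int(f/r-f')^2=\int(f'^2+f^2/s)$. By Cauchy–Schwarz, the latter integral is at least $4M\Omega/\xi$. Together with (7), this yields

$$
\frac{\gamma_1-\gamma_3}{M\Omega}\ge\frac{R^2\xi}4+\frac4\xi-\frac{R^2}2\overline{\lambda^{-1}}-\frac{\bar\lambda}2-1. \tag{11}
$$

If $R\le2$, the first two terms sum to at least $2R$. Since $\overline{\lambda^{-1}}\le1$ and $\bar\lambda<R$, the right side of (11) is strictly larger than $(R-1)(2-R)/2\ge0$.

If $R\ge2$, the first two terms sum to at least $R^2/2+2$, because $\xi\ge2$. Put $d=\bar\lambda-1$. By Cauchy–Schwarz and (10),

$$
d^2\le\overline{(1-\lambda^{-1})}\;\overline{\lambda(\lambda-1)}\le R^2\big(1-\overline{\lambda^{-1}}\big).
$$

The right side of (11) is then at least $(d^2-d+1)/2>0$. ∎

### C. Energy of dipolar perturbations

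Rotations between the species, translations and boosts provide the vectors

$$
Z=(0,h,-f,0),\qquad T=\Big(\frac fr-f',\,-\frac fr-f',\,-h',\,-h'\Big),\qquad B=r\,(f,-f,h,-h).
$$

Direct substitution gives $\mathcal HZ=\Omega\sigma Z$, $\mathcal HT=2\sigma B$ and $\mathcal HB=2\sigma T$. Thus $X_\omega=T+\omega B/2$ satisfies

$$
Q_\omega X_\omega=(2-\omega^2/2)\,\sigma B. \tag{12}
$$

The vector $X_2$ is the Kohn mode. Integration by parts gives

$$
\langle Z,\sigma Z\rangle=N_1-N_2,\qquad\langle X_2,\sigma X_2\rangle=4N,\qquad\langle Z,\sigma X_2\rangle=0. \tag{13}
$$

For the last identity, note that $\langle Z,\sigma B\rangle=0$ and $2\langle Z,\sigma T\rangle=\langle Z,\mathcal HB\rangle=\Omega\langle Z,\sigma B\rangle$.

**Proposition 3.** *Let $N_1,N_2>0$ and $\omega=\min(\Omega,2)$. Then $Q_\omega\ge0$. Its kernel is spanned by $Z$ if $\Omega<2$, by $X_2$ if $\Omega>2$, and by both if $\Omega=2$.*

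*Proof. Step 1: splitting the energy.* It suffices to consider real $Y$. Write $Y=(hy_1,hy_2,fy_3,fy_4)$ and set

$$
c_1=c_2=h^2,\qquad c_3=c_4=f^2,\qquad k=y_1+y_2+y_3+y_4 .
$$

The total density perturbation is $n=n_1+n_2=fhk$. The equations for $f$ and $h$ give $Q_\omega=P-U$, where

$$
\langle Y,PY\rangle=2\int_{\mathbb R}\Big[\sum_{i=1}^4c_i\big(\dot y_i^2+sV_iy_i^2\big)+sf^2h^2k^2\Big]d\tau,
$$

$$
V_1=(4/s-\Omega-\omega)_+,\qquad V_2=0,\qquad V_3=\Omega-\omega,\qquad V_4=\Omega+\omega,
$$

$$
U=\mathrm{diag}\big((\Omega+\omega-4/s)_+,\ \Omega-\omega,\ 0,\ 0\big).
$$

Let $\tau_*$ be the point where $s=4/(\Omega+\omega)$. The first entry of $U$ is supported in $\tau\ge\tau_*$, and $V_1$ is supported in $\tau\le\tau_*$.

If $\Omega>2$, then $P>0$. If $\Omega\le2$, the kernel of $P$ is spanned by $Z$, and $UZ=0$. In that case we work modulo $Z$.

*Step 2: a maximum principle for fluxes.* Consider the response $Y$ to each of two point sources, defined by the following identities for all test vectors $\tilde Y$:

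* (a) $\langle\tilde Y,PY\rangle=2\tilde y_1(\tau_0)$, with $\tau_0>\tau_*$;
* (b) $\langle\tilde Y,PY\rangle=-2\tilde y_2(\tau_0)$, with any $\tau_0$. This case is needed only if $\Omega>2$.

Introduce the fluxes

$$
J=-\int_{-\infty}^\tau sf^2h^2k\,d\tau,\qquad A_i=c_i\dot y_i+J .
$$

Away from the source,

$$
\dot A_i=sV_ic_iy_i,\qquad\dot J=-sf^2h^2k,\qquad\dot k=\sum_i\frac{A_i-J}{c_i}. \tag{14}
$$

At $\tau_0$, $A_1$ jumps by $-1$ in case (a), and $A_2$ jumps by $+1$ in case (b). Regularity at the origin and finite energy give $c_i\dot y_i\to0$ at both ends. So all five fluxes vanish at $-\infty$ and have a common limit at $+\infty$. Consequently:

* In case (a), $A_2\equiv0$ and the common limit is 0. Also $A_1=1$ on $[\tau_*,\tau_0)$, and $A_1=0$ beyond $\tau_0$.
* In case (b), $A_2$ is the indicator function of $\tau>\tau_0$ and the common limit is 1. Also $A_1=1$ on $[\tau_*,\infty)$.

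If $V_3=0$, then $A_3\equiv0$.

We claim that all five fluxes take values in $[0,1]$. Suppose their joint supremum $M$ exceeds 1. It is attained at a finite point, either by $J$ or by some $A_i$ at a point where $V_i>0$.

In the second case $y_i=0$ at that point. If $J<A_i$ there, then $\dot y_i>0$, and (14) makes the point a strict local minimum of $A_i$. This is impossible, so $J$ attains $M$ in either case.

At a point where $J=M$ we have $k=0$. Both one-sided derivatives of $k$ are negative there, since all $A_i\le M$ and $A_2<M$. By (14) the point is a strict local minimum of $J$, a contradiction.

The same argument with reversed signs excludes a negative infimum. In case (a), where $A_2=0$, it also shows that $J<1$ everywhere.

*Step 3: signs of the Green function.* In both cases $A_1\le1=A_1(\tau_*)$, so (14) forces $y_1(\tau_*)\ge0$. Wherever $A_1=1$ we have $h^2\dot y_1=1-J\ge0$. Hence

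$$
y_1>0\ \text{ on }(\tau_*,\tau_0]\ \text{ in case (a)},\qquad y_1\ge0\ \text{ on }[\tau_*,\infty)\ \text{ in case (b)}.
$$

In case (b), the functions $y_i$ have finite limits at $-\infty$, and $y_1\to0$. The inequalities $J,A_3,A_4\ge0$ imply $k\le0$ and $y_3,y_4\ge0$ in that limit. Thus $y_2(-\infty)\le0$. Since $h^2\dot y_2=-J\le0$ for $\tau<\tau_0$, we get $y_2\le0$ on $(-\infty,\tau_0]$.

The Green function of $P$ is symmetric, so these inequalities determine its sign for both orderings of its arguments. In the variables $(Y_1,-Y_2)$, the compact self-adjoint operator

$$
\mathcal K=U^{1/2}P^{-1}U^{1/2}
$$

therefore has a nonnegative integral kernel. Its $Y_1Y_1$ block is strictly positive on $\tau>\tau_*$.

*Step 4: the largest eigenvalue.* The largest eigenvalue $\kappa>0$ of $\mathcal K$ has a nonnegative eigenfunction. The corresponding solution of $\kappa PY=UY$ is a nonnegative superposition of the responses in Step 2. It has $J\ge0$, it has $Y_1\ge0$ for $\tau>\tau_*$, and it has $Y_2\le0$ if $\Omega>2$.

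By Lemma 1, the first component of $X_\omega$ is positive and the second component of $X_2$ is negative. Hence $\langle UY,X_\omega\rangle>0$. Pairing (12) with $Y$ gives

$$
(\kappa^{-1}-1)\,\langle UY,X_\omega\rangle=(2-\omega^2/2)\int rn. \tag{15}
$$

If $\Omega\ge2$, this shows that $\kappa=1$. If $\Omega<2$, then $J(+\infty)=0$ and

$$
\int rn=-2\int_{\mathbb R}\frac r{fh}\,\dot J\,d\tau=2\int_{\mathbb R}J\,\Big(\frac r{fh}\Big)^{\boldsymbol\cdot}d\tau. \tag{16}
$$

The function $r/(fh)$ is strictly increasing by Lemma 1. This bounds $rJ/(fh)$ by $\frac12\int_s^\infty r|n|\,ds$, so the boundary term at infinity vanishes.

Moreover $J\not\equiv0$. Otherwise $k=0$, $y_4=0$, and $y_2,y_3$ would be constant. Then $y_1$ would be constant and hence zero, contradicting $UY\ne0$. So (16) is positive, and (15) gives $\kappa<1$.

In all cases $U\le\kappa P\le P$, which proves $Q_\omega\ge0$. If $\Omega<2$, then $\kappa<1$ and the kernel is that of $P$.

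*Step 5: the kernel for $\Omega\ge2$.* Let $Q_2Y=0$. The first component of $Y$ cannot change sign on $\tau>\tau_*$. Otherwise, taking absolute values would strictly increase the Rayleigh quotient of $\mathcal K$ above 1.

Subtract a multiple of $X_2$ so that $hY_1$ has zero integral over that region. Then $Y_1$ vanishes there, and by analyticity it vanishes everywhere. The first component of $Q_2Y=0$ now gives $n=0$, and the remaining equations decouple. They give $Y=0$ if $\Omega>2$, and $Y\propto Z$ if $\Omega=2$. ∎

## IV. Stability theory

### A. The stability criterion

Fix $N>0$. At $p=0$ and $\delta_j=0$ we have $\Omega<2$ by Lemma 2. By Proposition 3, $Q_\Omega$ is positive on $Z^\perp$, and this space contains $\sigma Z$ by (13). Using the profiles at this point, define

$$
D=\frac{\langle\sigma Z,Q_\Omega^{-1}\sigma Z\rangle}N>0,\qquad\Gamma=\frac{\delta_1(2\gamma_2-\gamma_3)+\delta_2(2\gamma_2-\gamma_1)}N. \tag{17}
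$$

**Theorem 4.** *Fix any $N>0$ and $K>1$, and let $1/K\le N_2/N_1\le K$. There are $p_0,\delta_0>0$ such that the following hold for $\varepsilon=|\delta_1|+|\delta_2|<\delta_0$.*

*(i) If $|p|\ge p_0$, the vortex is linearly stable.*

*(ii) For $|p|<p_0$ there is an analytic function*

$$
\Lambda_*(p,\delta_1,\delta_2)=\Gamma+\frac{p^2}{4D}+O\big(|p|^3+|p|\varepsilon+\varepsilon^2\big) \tag{18}
$$

*such that the vortex is linearly stable if $\Lambda_*>0$ and exponentially unstable if $\Lambda_*<0$. The growth rate is $\sqrt{-\Lambda_*/D}\,(1+o(1))$ as $(p,\varepsilon)\to0$.*

*(iii) Under (2) with $\delta>0$, the vortex is linearly stable for all these population ratios.*

*(iv) Under (2) with $\delta<0$, it is exponentially unstable for $p_-<p<p_+$ and linearly stable for $p\notin[p_-,p_+]$, where*

$$
p_\pm=\pm2\sqrt{\frac{D(\gamma_1-\gamma_3)}N\,|\delta|}+O(\delta). \tag{19}
$$

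*Proof of (i).* Let $\delta_j=0$ and $p\ne0$. By (13), $\sigma$ is definite on the kernel found in Proposition 3. When that kernel is two-dimensional we have $\Omega=2$, so Lemma 2 gives $N_1>N_2$ and both modes have positive signature.

A small shift of $\omega$ in the appropriate direction therefore makes $Q_\omega$ positive definite. This proves linear stability for equal scattering lengths and all unequal populations. Positive definiteness persists under small changes of the parameters. Compactness then gives (i) for any $p_0>0$, with $\delta_0$ depending on $p_0$.

*Proof of (ii).* At the base point $p=\delta_j=0$, $\omega=\Omega$, zero is a simple eigenvalue of $Q_\omega$ and the rest of the spectrum is positive. This eigenvalue continues to an analytic function $\Lambda(\omega,p,\delta_1,\delta_2)$, also for complex $\omega$ [14]. Since $\|Z\|^2=N$, perturbation theory gives, at the base point,

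$$
\partial_\omega\Lambda=0,\qquad\partial_\omega^2\Lambda=-2D .
$$

So $\Lambda$ has a nondegenerate maximum over nearby real $\omega$. Call its value $\Lambda_*$ and its location $\omega_*$. Both are analytic in the parameters.

If $\Lambda_*>0$, then $Q_{\omega_*}>0$ and the state is linearly stable. If $\Lambda_*<0$, the equation $\Lambda=0$ has two complex conjugate roots, with imaginary parts $\pm\sqrt{-\Lambda_*/D}\,(1+o(1))$. These roots are eigenvalues of $\sigma\mathcal H$, so the state is unstable.

It remains to expand $\Lambda_*$. For $\delta_j=0$, the exact mode $Z$ gives $\Lambda=0$ and $\partial_\omega\Lambda=-p$ at $\omega=\Omega(p)$. Hence $\Lambda_*=p^2/(4D)+O(p^3)$.

For $p=0$, the first-order change of $\Lambda$ in $\delta_j$ is that of the Rayleigh quotient at $Z$. We may build $Z$ from the perturbed profiles, since the quotient is stationary at an eigenvector. The terms containing $\mu_1-\mu_2-\omega$ cancel because $N_1=N_2$. As $W_1-W_2=\delta_1f^2-\delta_2h^2$, Eq. (4) gives

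$$
\langle Z,Q_\omega Z\rangle=\int(\delta_1f^2-\delta_2h^2)(h^2-f^2)+(\delta_1+\delta_2)\int f^2h^2=N\Gamma+O(\varepsilon^2).
$$

This proves (18). ∎

### B. The state $|1,0\rangle$

Under (2), the overlap $\gamma_2$ drops out of (17):

$$
\Gamma=\delta\,(\gamma_1-\gamma_3)/N .
$$

By Lemma 2, $\Gamma$ has the sign of $\delta$ at every interaction strength. For $\delta>0$, and for $p_0$ and $\delta_0$ small enough, (18) gives $\Lambda_*\ge c\,(\delta+p^2)>0$ with a constant $c>0$. Together with (i), this proves (iii).

### C. The state $|0,1\rangle$

For $\delta<0$, the function $\Lambda_*$ is strictly convex in $p$ on $[-p_0,p_0]$. It is negative at $p=0$ and positive at the endpoints. It therefore has exactly two zeros, and (18) locates them as in (19). This proves (iv).

The width of the window can be bounded without solving for $D$. We have

$$
ND=\sup_Y\frac{|\langle\sigma Z,Y\rangle|^2}{\langle Y,Q_\Omega Y\rangle},
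$$

with the supremum taken over $Y$ not proportional to $Z$. A two-mode theory keeps only the span of $(0,h,0,0)$ and $(0,0,f,0)$. On that span the quotient equals $N^2/(4\gamma_2)$.

These trial vectors are never optimal, because $Q_\Omega(0,h,0,0)$ has the nonzero first component $f^2h$, whereas that of $\sigma Z$ vanishes. Hence $D>N/(4\gamma_2)$, and

$$
\lim_{\delta\to0^-}\frac{p_\pm^2}{|\delta|}>\frac{\gamma_1-\gamma_3}{\gamma_2}. \tag{20}
$$

Even with the exact profiles, a two-mode truncation underestimates the window at every interaction strength.

This agrees with what is known at weak coupling. There the right side of (20) tends to 1, and the criterion of Ref. [3] gives the half-width $\sqrt{|\delta|}$ to leading order. Skryabin's criterion [4] gives $\sqrt{2|\delta|}$.

### D. Nonlinear stability

The orbit of the vortex state consists of its two phase rotations.

**Proposition 5.** *If $\Lambda_*<0$ in Theorem 4, the vortex is orbitally unstable under Eq. (1).*

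*Proof.* Let $\nu>0$ be the growth rate found above. The form $Q_{\omega_*}$ is nondegenerate and has exactly one negative direction. Being conserved, it vanishes on the growing eigenvector and on the decaying one. It therefore has signature $(1,1)$ on their span, and it is coercive on the invariant $Q_{\omega_*}$-orthogonal complement.

The other sectors are bounded, apart from at most linear growth of the phases. So the linearized flow has norm at most $Ce^{\nu t}$ on $\Sigma^1$. The same bound holds on the domain $\Sigma^3$ of its generator. This space is an algebra, so the nonlinear remainder is quadratically small in its norm.

Start from the vortex plus $\eta$ times the growing mode. Duhamel's formula and a continuity argument show that the solution differs from its linear approximation by at most $C'\eta^2e^{2\nu t}$ while $\eta e^{\nu t}\le c$. Here $c$ is a small constant independent of $\eta$.

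When $\eta e^{\nu t}=c$, the $m=1$ part of the solution has $L^2$ norm bounded below independently of $\eta$. The orbit has no such part. ∎

**Proposition 6.** *If $N$ is sufficiently small and $1/K\le N_1/N_2\le3/2$, then, after decreasing $\delta_0$, the states shown to be linearly stable in Theorem 4 are orbitally stable in $\Sigma^1$.*

*Proof.* We use the energy–momentum method [15]. Let $E$ be the energy and $L_z$ the angular momentum. The conserved functional

$$
E-\omega L_z-(\mu_1-\omega)N_1-\mu_2N_2
$$

has Hessian $\mathcal H_m-m\omega\sigma$ in sector $m$. For $\delta_j=0$ and $\omega=\Omega<2$, Eq. (4) shows that this Hessian is coercive on the sum of the sectors $m\ge2$, provided

$$
e_m>e_0+m\Omega\qquad\text{for all }m\ge2. \tag{21}
$$

For each fixed $m$, first-order perturbation theory gives

$$
e_m=2(m+1)+2^{-m-1}N_2+(m+1)2^{-m-2}N_1+O(N^2).
$$

In particular $\Omega=2-N_2/4+O(N^2)<2$. Up to $O(N^2)$, the difference $e_m-e_0-m\Omega$ equals $(2N_2-N_1)/16$ for $m=2$ and $(5N_2-2N_1)/16$ for $m=3$. For $m\ge4$, the bound $e_m\ge2(m+1)$ shows that it is at least

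$$
4(2-\Omega)-(e_0-2)=(2N_2-N_1)/4+O(N^2).
$$

So (21) holds. In the proof of Theorem 4, the frequency that makes $Q_\omega$ positive can be taken as close to $\Omega$ as we wish by decreasing $p_0$ and $\delta_0$. With that frequency, the whole Hessian is coercive modulo the phases. Conservation of the functional then gives orbital stability. ∎

## V. Conclusions and discussion

We have proved that the asymmetry observed at JILA is a property of the two-dimensional Gross–Pitaevskii equations at every interaction strength, for sufficiently close scattering lengths.

The mechanism is the following. When the scattering lengths coincide, the rotation $Z$ that transfers the vortex between the species is an exact mode, and its signature is $N_1-N_2$. Equal populations are then the only point where linear stability is fragile. A small asymmetry either separates the two colliding frequencies or makes them complex, according to the sign of $\Gamma$. For the rubidium pattern (2), the inequality $\gamma_1>\gamma_3$ fixes that sign.

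The results have three limits. First, the threshold $\delta_0$ depends on $N$ and $K$, and we have not estimated it. We therefore do not claim that $|\delta|\approx0.03$ at the experimental atom number lies within the theorem. Second, the flux argument uses a single radial variable and does not cover three-dimensional traps. Third, linear stability and nonlinear instability are established for all $N$, but nonlinear stability only for small $N$. Proving (21) for larger $N$ would extend Proposition 6.
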